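# Finite-window policies for POMDPs: dimension-free exponential rates from mixing or observability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kara and Yüksel proved that policies using a window of length $N$ lose $O(\alpha^N)$ against the optimum. Their theorem needs a joint contraction condition $\alpha<1$, regularity assumptions, and a small discount factor. We prove a loss bound $O\big((N+1)[\theta(1-\gamma^2)]^{N/2}\big)$ for every discount factor. Here $\theta$ is the Dobrushin contraction coefficient of the transitions and $\gamma$ is the observability constant of the channel. The bound needs no regularity and does not depend on the size of the state space. Without mixing, the rate $\sqrt{1-\gamma^2}$ is exactly optimal. It improves the rate $1-c\gamma^4$ of Golowich, Moitra and Rohatgi. When $\theta<1$ we also obtain exponential bounds for the average cost.

## 1. Setting

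The state space $\mathsf X$ is standard Borel, with at least two points. The observation set $\mathsf Y$ and action set $\mathsf U$ are finite. The initial state is $X_0\sim\mu$. At time $t$ the controller observes $Y_t\sim Q(\cdot|X_t)$, chooses $U_t$ as a function of the observed history, and pays $c_t=c(X_t,U_t)$. Then $X_{t+1}\sim T_{U_t}(X_t,\cdot)$. The cost is measurable and normalized so that $0\le c\le1$. Randomized policies are mixtures of deterministic ones and need no separate treatment.

We write $\|\cdot\|$ for the total variation norm ($\ell^1$ on a finite set) and $|\lambda|$ for the mass of a nonnegative measure. Put $q_y(x)=Q(y|x)$. The Bayes update of a probability measure $\nu$ is $\nu^y=q_y\nu/\nu(q_y)$, with $\nu^y=\nu$ if $\nu(q_y)=0$.

Fix $\theta,\theta_Q,\gamma\in[0,1]$ such that, for every action $u$ and every signed measure $g$ of total mass zero,
$$\|gT_u\|\le\theta\|g\|,\qquad \gamma\|g\|\le\|gQ\|\le\theta_Q\|g\|. \tag{1}$$
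In the notation of [1], one may take $\theta=1-\tilde\delta(\mathcal T)$ and $\theta_Q=1-\delta(Q)$. The constant $\gamma$ is the observability constant of [6, 7]. The choice $\gamma=0$ is always allowed, and $\gamma>0$ forces $|\mathsf X|\le|\mathsf Y|$. Set
$$\delta=1-\theta,\qquad \alpha=\theta(1+\theta_Q),\qquad \rho=\sqrt{\theta(1-\gamma^2)}.$$

Let $b_t$ be the law of $X_t$ given the history through $Y_t$. Let $V(b)=V_\beta(b)$ be the optimal $\beta$-discounted cost from belief $b$. The *window* at time $t\ge N$ is $W_t=(Y_{t-N},U_{t-N},\dots,U_{t-1},Y_t)$. A *window rule* is a map $\psi$ from windows to actions. Its loss is
$$\operatorname{Loss}_\beta(\psi)=\sup\ \mathbb E\Big[\sum_{t\ge t_0}\beta^{t-t_0}c_t-V(b_{t_0})\Big],$$
where $U_t=\psi(W_t)$ for $t\ge t_0$. The supremum is over all priors, all $t_0\ge N$, and all policies used before $t_0$.

The main theorem of [1] concerns $t_0=N$. If an optimal policy is used for the first $N$ steps, the loss counted from time $0$ is at most $\beta^N\operatorname{Loss}_\beta(\psi)$.

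## 2. Previous results

**Mixing.** Kara and Yüksel [1] prove a loss bound $K\alpha^N$, using the filter stability theorem of McDonald and Yüksel [3]. They assume $\alpha<1$, Lipschitz costs, dominated transitions with Lipschitz densities, and sufficiently small $\beta$. Their later paper [2] allows every $\beta$ and gives $O(\alpha^N/(1-\beta)^2)$.

Demirci, Kara and Yüksel [4] give refinements under Lipschitz or two-sided mixing assumptions. For finite $\mathsf X$, the entropy contraction of Boyen and Koller [5] gives belief error $\sqrt{2\log|\mathsf X|}\,\theta^{N/2}$, which can be inserted into [2].

**Observability.** Golowich, Moitra and Rohatgi [7] prove belief error $O(|\mathsf X|(1-c\gamma^4)^N)$ for a universal $c>0$. They reach accuracy $\epsilon$ with windows of length
$$O(\gamma^{-4}\log(|\mathsf X|/\epsilon))\quad\text{or}\quad O(\gamma^{-2}\log^2(|\mathsf X|/\epsilon)),$$
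and show that a factor $\gamma^{-2}$ is necessary.

Dobson, Jog and Shiu [8] show that observability implies decodability with success probability $\Omega(\gamma^2)$. They deduce a planner for horizon $H$ whose running time, up to polynomial factors, is $(|\mathsf X||\mathsf Y||\mathsf U|H/\epsilon)^{O(\gamma^{-2}\log(H/\epsilon))}$. Their controller keeps a statistic of the entire history, so it is not a window policy.

**Average cost.** Yu and Bertsekas [10] prove near optimality of finite-memory controllers without a rate. Demirci, Kara and Yüksel [9] use a contraction condition that implies $\theta(1+2\theta_Q)<1$. Hsu [11] gives a criterion for bounded relative values in finite models, stated in terms of discounted-optimal policies.

## 3. New results

Define
$$\varepsilon_N=\min\Big\{7(N+1)\rho^N,\ \ \sqrt{|\mathsf X|}\,\rho^N,\ \ \frac{2\,\theta^{N/2}}{\sqrt{1-\theta}},\ \ 2\alpha^N\Big\},\tag{2}$$
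omitting the second term if $\mathsf X$ is infinite and the third if $\theta=1$.

**Theorem 1 (beliefs).** There is an explicit map $\hat b$ from windows to probability measures such that, for every prior, every policy and every $t\ge N$,
$$\mathbb E\|b_t-\hat b(W_t)\|\le\varepsilon_N.$$
The last three bounds in (2) hold for the ordinary Bayes filter restarted at the beginning of the window. The second uses the uniform initial law. The third and fourth hold for every initial law.

The first three bounds are new, and the first and third are dimension-free. The fourth is the bound of [3], with its absolute continuity hypothesis removed.

**Theorem 2 (policies).** Let $N\ge0$ and $\beta\in(0,1)$.

(a) Solving a finite MDP on the set of windows gives a rule $\psi$ with
$$\operatorname{Loss}_\beta(\psi)\le\frac{\varepsilon_N}{(1-\beta)^2}.$$

(b) Suppose $\theta<1$, and let $K=10\delta^{-2}\log(e/\delta)$. Then some window rule satisfies
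$$\operatorname{Loss}_\beta(\psi)\le\frac{2K\varepsilon_N}{1-\beta}.$$

(c) Suppose $\theta<1$. Then the optimal long-run average cost is a constant $g^*$, independent of the prior. Some window rule has limsup average cost at most $g^*+2K\varepsilon_N$ from every prior.

Thus the loss decays exponentially as soon as $\theta<1$ **or** $\gamma>0$. This covers the Gaussian example of [1] at all positive noise levels. It also covers the two machine-repair experiments in [1] with $\alpha>1$, for which [1] observed convergence only numerically.

To state how sharp the rate is, fix $\beta$ and define
$$r(\theta,\gamma)=\limsup_{N\to\infty}\Big(\sup_{\text{models}}\ \min_\psi\ \operatorname{Loss}_\beta(\psi)\Big)^{1/N}.$$
The supremum is over models satisfying (1) with $\theta_Q=1$. Theorem 2 gives $r\le\min\{\rho,2\theta\}$.

**Theorem 3 (lower bounds).** Let $0<\theta\le1$ and $0\le\gamma<1$.

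(a) $r(\theta,\gamma)\ge\theta\sqrt{1-\gamma^2}$. In particular, $\rho^2\le r\le\rho$, and
$$r(1,\gamma)=\sqrt{1-\gamma^2}.$$

(b) If $\gamma>0$ and $a:=\log(1/\theta)\big/\log\frac{1+\gamma}{1-\gamma}<1$, then $r(\theta,\gamma)\ge\rho/(1+a^2)$.

(c) $r(\theta,0)\ge2\theta(1-\theta)$.

By (a), our window length for loss $\epsilon\to0$ is asymptotically optimal when $\theta=1$, and always within a factor of two of optimal. By (b), $r/\rho=1-O((1-\theta)^2)$ as $\theta\to1$ for fixed $\gamma>0$. Hence the factor $\theta^{1/2}$ in $\rho$ cannot be replaced by a higher power of $\theta$.

We do not determine $r$ exactly for $\theta<1$, and we do not improve the exponent $\alpha$ in the range $\alpha<\rho$. Part (c) shows that its worst-case value $2\theta$ is asymptotically optimal as $\theta\to0$.

## 4. One-step inequalities

For a probability measure $\nu$ and a signed measure $\lambda=f\nu$ with $f\in L^2(\nu)$, put
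$$D(\lambda|\nu)=\sqrt{\operatorname{Var}_\nu f}.$$
This is a seminorm in $\lambda$ that vanishes on multiples of $\nu$. For a probability measure $\lambda$ it equals $\sqrt{\chi^2(\lambda\|\nu)}$. By Cauchy–Schwarz,
$$\|\lambda-\lambda(\mathsf X)\nu\|\le D(\lambda|\nu).\tag{3}$$

Variance and Rényi functionals were used for filter stability in [13, 7], and a related determinant appears in the study of quantum trajectories [14]. The key new inequality is Lemma 5. It rests on the classical Marcinkiewicz–Zygmund averaging argument.

**Lemma 4.** Suppose $\gamma>0$. If $(w_x)_{x\in\mathsf X}$ are vectors in a real Hilbert space with $\sum_xw_x=0$, then
$$\sum_y\Big\|\sum_xq_y(x)w_x\Big\|_2\ge\gamma\sum_x\|w_x\|_2.$$

*Proof.* Let $Z$ be a standard Gaussian vector in the span of the $w_x$. Apply (1) to $g(x)=\langle Z,w_x\rangle$ and take expectations, using $\mathbb E|\langle Z,w\rangle|=\sqrt{2/\pi}\,\|w\|_2$. ∎

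**Lemma 5 (observation).**
$$\sum_yD(q_y\lambda\,|\,\nu^y)\le\sqrt{1-\gamma^2}\;D(\lambda|\nu).$$

*Proof.* Both sides are homogeneous in $f$ and unchanged by adding a constant to $f$. So assume $\nu(f)=0$ and $\nu(f^2)=1$. Put
$$P_y=\nu(q_y),\qquad M_y=\nu(q_yf),\qquad S_y=\nu(q_yf^2).$$
The density of $q_y\lambda$ with respect to $\nu^y$ is $P_yf$. Hence
$$d_y:=D(q_y\lambda|\nu^y)=\sqrt{P_yS_y-M_y^2}.$$
Let $v_y=\big(M_y,\tfrac12(S_y-P_y)\big)\in\mathbb R^2$. Then $d_y^2+\|v_y\|_2^2=\tfrac14(P_y+S_y)^2$. The triangle inequality for the vectors $(d_y,\|v_y\|_2)$ gives
$$\Big(\sum_yd_y\Big)^2+\Big(\sum_y\|v_y\|_2\Big)^2\le\Big(\sum_y\frac{P_y+S_y}2\Big)^2=1.$$

It remains to show $\sum_y\|v_y\|_2\ge\gamma$, and we may assume $\gamma>0$. Define
$$w_x=\nu(x)\Big(f(x),\ \frac{f(x)^2-1}2\Big).$$
Then $\sum_xw_x=0$ and $v_y=\sum_xq_y(x)w_x$. Also $\sum_x\|w_x\|_2=\nu\big(\tfrac12(f^2+1)\big)=1$. Lemma 4 completes the proof. ∎

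The next lemma is a known strong data processing inequality [12]. We include a proof for general state spaces.

**Lemma 6 (transition).** For $T=T_u$, we have $D(\lambda T|\nu T)\le\sqrt\theta\,D(\lambda|\nu)$.

*Proof.* Assume $\nu(f)=0$, and let $f'$ be the density of $\lambda T$ with respect to $\nu T$. For $s\ge0$, the measure $\xi=(f-s)\nu$ has nonpositive total mass. Scaling down its negative part gives a measure $g\ge\xi$ of mass zero with $g^+=\xi^+$. By (1),
$$|(\xi T)^+|\le|(gT)^+|\le\theta|\xi^+|.$$
That is, $\int(f'-s)_+\,d(\nu T)\le\theta\int(f-s)_+\,d\nu$. Integrating over $s\ge0$ gives $\int(f'_+)^2\,d(\nu T)\le\theta\int f_+^2\,d\nu$. Add the same inequality for $-f$. ∎

To remove the dependence on $|\mathsf X|$ we use a decoder. The implication from observability to decodability appears in [8], with an unspecified constant in front of $\gamma^2$. Allowing two guesses gives the constant $1$, which we need to preserve the rate $\rho$.

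**Lemma 7 (decoding).** Suppose $\gamma>0$. There are functions $R_y:\mathsf X\to[0,1]$ with $\sum_xR_y(x)=2$ such that
$$p(x):=\sum_yq_y(x)R_y(x)\ge\gamma^2\quad\text{for all }x.$$

These constraints are linear, so $R$ can be found by linear programming.

*Proof.* By the minimax theorem, it suffices to achieve $\sum_x\pi(x)p(x)\ge\gamma^2$ for each probability vector $\pi$.

Let $x_*$ maximize $\pi$. Obtain $\tilde\pi$ from $\pi$ by lowering $\pi(x_*)$ to $\max_{x\ne x_*}\pi(x)$. Put $m=|\tilde\pi|$ and $s=\sum_y\max_x\tilde\pi(x)q_y(x)$. We claim that $s\ge\gamma^2m$, and may assume $m>0$.

Partition a circle of circumference $\sum_x\tilde\pi(x)^2$ into arcs $I_x$ of lengths $\tilde\pi(x)^2$. The two longest arcs have equal length, so each arc covers at most half the circle. Let $I_x'$ be the arc antipodal to $I_x$, and define in $L^2$ of the circle
$$w_x=(\mathbf 1_{I_x}-\mathbf 1_{I_x'})/\sqrt2.$$
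Then $\sum_xw_x=0$, $\|w_x\|_2=\tilde\pi(x)$, and $\langle w_x,w_{x'}\rangle\le0$ for $x\ne x'$. Lemma 4 and Cauchy–Schwarz give
$$\gamma m\le\sum_y\Big(\sum_x\tilde\pi(x)^2q_y(x)^2\Big)^{1/2}\le\sum_y\Big(\max_x\tilde\pi(x)q_y(x)\Big)^{1/2}\tilde\pi(q_y)^{1/2}\le\sqrt{sm}.$$
This proves the claim.

Let $R_y$ be the indicator of a two-element set containing $x_*$ and a maximizer of $\tilde\pi q_y$. Then $p(x_*)=1$, so
$$\sum_x\pi(x)p(x)\ge s+(1-m)\ge\gamma^2.\qquad∎$$

## 5. Proof of Theorem 1

Condition on the observations before time $t-N$. From that time on, the system is the same model with a new prior and a new policy. So it suffices to treat $t=N$.

Given a window $(y_0,u_0,\dots,y_N)$ and an initial law $\nu_0$, compute
$$\hat b_t=\frac{\nu_t^{\,y_t}+\eta_tR_{y_t}}{1+2\eta_t},\qquad\nu_{t+1}=\hat b_tT_{u_t},\tag{4}$$
and output $\hat b_N$. We use two versions:

- The *ordinary filter* has $\eta_t=0$.
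- The *reseeded filter*, defined when $\gamma>0$, has $\eta_t=\gamma^2\rho^{2t}$, with $\rho^0=1$. Reseeding from observations resembles the sensor-resetting heuristic of [15].

We prove each bound in (2) for one of these filters. The map $\hat b$ is the one corresponding to the smallest bound.

Fix a prior $\mu$ and a policy. An observation word $h=(y_0,\dots,y_t)$ determines the next action $u(h)$ and the estimate $\hat b_h$. Put $m_h=\mathbb P(X_t\in\cdot\,,\ Y_{0:t}=h)$. Then $m_{hy}=q_y\,(m_hT_{u(h)})$, and the error at time $t$ is
$$E_t=\sum_{h\in\mathsf Y^{t+1}}\big\|m_h-|m_h|\,\hat b_h\big\|.$$

### 5.1 The second and fourth bounds

Use the ordinary filter. Iterating Lemmas 5 and 6 and applying (3) gives
$$E_N\le\rho^N D(\mu|\nu_0).$$
For uniform $\nu_0$ we have $D(\mu|\nu_0)\le\sqrt{|\mathsf X|}$, which is the second bound.

For the fourth bound we follow [3]. Put $g_h=m_h-|m_h|\hat b_h$, $g=g_hT_{u(h)}$ and $\nu=\hat b_hT_{u(h)}$. The identity $q_y\nu=\nu(q_y)\nu^y$ holds even if $\nu(q_y)=0$. It gives $g_{hy}=q_yg-g(q_y)\nu^y$. Hence
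$$\sum_y\|g_{hy}\|\le\|g\|+\|gQ\|\le\alpha\|g_h\|,$$
and $E_N\le2\alpha^N$.

### 5.2 Splitting the true law

In general $D(\mu|\nu_0)$ is large or undefined. We therefore maintain a decomposition $m_h=\lambda_h+\sigma_h$ into nonnegative measures. The first part is controlled in the seminorm $D$, and the second only by its mass. Put
$$A_t=\sum_{h\in\mathsf Y^{t+1}}D(\lambda_h|\hat b_h),\qquad B_t=\sum_{h\in\mathsf Y^{t+1}}|\sigma_h|.$$
By (3),
$$E_t\le A_t+2B_t.\tag{5}$$

Before the first observation, take $\lambda=0$ and $\sigma=\mu$. The following steps move mass from $\sigma$ to $\lambda$. In each, $\nu$ denotes the current estimate.

**Transition step.** Let $s=|\sigma|$ and $T=T_u$. By (1), $\|\sigma T-s\nu T\|\le2\theta s$. So $\sigma T\wedge s\nu T$ has mass at least $\delta s$. Scale it down to a measure $\kappa$ of mass exactly $\delta s$.

The density of $\kappa$ with respect to $\nu T$ lies in $[0,s]$ and has mean $\delta s$. Its variance is therefore at most $\delta\theta s^2$. Set $\lambda'=\lambda T+\kappa$ and $\sigma'=\sigma T-\kappa\ge0$. Lemma 6 gives
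$$D(\lambda'|\nu T)\le\sqrt\theta\,\big(D(\lambda|\nu)+\sqrt\delta\,|\sigma|\big),\qquad|\sigma'|=\theta|\sigma|.\tag{6}$$

**Observation step with $\eta=0$.** Set $\lambda_y=q_y\lambda$ and $\sigma_y=q_y\sigma$. Lemma 5 applies to the first part, and $\sum_y|\sigma_y|=|\sigma|$.

**Observation step with $\eta>0$.** Here $\mathsf X$ is finite and the new estimate is $\nu_y'=(\nu^y+\eta R_y)/(1+2\eta)$. Define
$$\kappa_y(x)=\sigma(x)q_y(x)R_y(x)\frac{\gamma^2}{p(x)},\qquad\lambda_y=q_y\lambda+\kappa_y,\qquad\sigma_y=q_y\sigma-\kappa_y.$$
By Lemma 7, $\sigma_y\ge0$ and $\sum_y|\sigma_y|=(1-\gamma^2)|\sigma|$.

For $\xi\ge0$ we have $D(\xi|\nu)^2=\sum_x\xi(x)^2/\nu(x)-|\xi|^2$. Since $\nu_y'\ge\nu^y/(1+2\eta)$, it follows that
$$D(q_y\lambda|\nu_y')^2\le(1+2\eta)D(q_y\lambda|\nu^y)^2+2\eta\,|q_y\lambda|^2.$$
The unit mass at $x$ has seminorm at most $\nu_y'(x)^{-1/2}$. By the triangle inequality,
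$$\sum_yD(\kappa_y|\nu_y')\le\sqrt{\frac{1+2\eta}{\eta}}\ \sum_x\sigma(x)\frac{\gamma^2}{p(x)}\sum_yq_y(x)\sqrt{R_y(x)}\le\sqrt{\frac{1+2\eta}{\eta}}\ \gamma|\sigma|.$$
The last step uses $\sum_yq_y(x)\sqrt{R_y(x)}\le\sqrt{p(x)}$ and $p(x)\ge\gamma^2$. Combining these estimates with Lemma 5 gives
$$\sum_yD(\lambda_y|\nu_y')\le\sqrt{1+2\eta}\,\Big(\sqrt{1-\gamma^2}\,D(\lambda|\nu)+\sqrt{2\eta}\,|\lambda|+\frac{\gamma|\sigma|}{\sqrt\eta}\Big).\tag{7}$$

### 5.3 The third bound

For the ordinary filter, $A_0=0$ and $B_t=\theta^t$. By (6) and Lemma 5,
$$A_t\le\sqrt\theta\,\big(A_{t-1}+\sqrt\delta\,\theta^{t-1}\big).$$
Therefore
$$E_N\le\sqrt\delta\,\theta^{N/2}\sum_{j<N}\theta^{j/2}+2\theta^N.\tag{8}$$
If $\delta>0$, then $1-\sqrt\theta\ge\delta/2$ yields
$$E_N\le\frac2{\sqrt\delta}\,\theta^{N/2}(1-\theta^{N/2})+2\theta^N\le\frac{2\theta^{N/2}}{\sqrt\delta}.\tag{9}$$
The same proof applies if there is no observation at time $0$.

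### 5.4 The first bound

If $\gamma=0$, then (8) gives $E_N\le(N+2)\rho^N$, which suffices.

If $\gamma>0$, use the reseeded filter. The total $\sigma$-mass is $\rho^{2t}$ just before the observation at time $t$, and $B_t=(1-\gamma^2)\rho^{2t}$ just after it. The total $\lambda$-mass is at most $1$. Note that $\sqrt{\eta_t}=\gamma\rho^t$ and $\sqrt{1+2\eta_t}\le e^{\eta_t}$.

By (7), $A_0\le e^{\eta_0}$. For $t\ge1$, (6) and (7) give
$$A_t\le e^{\eta_t}\Big(\rho A_{t-1}+(1-\gamma^2)\rho^{2t-1}+\sqrt2\,\gamma\rho^t+\rho^t\Big)\le e^{\eta_t}\Big(\rho A_{t-1}+\tfrac52\rho^t\Big).$$
Here we used $2-\gamma^2+\sqrt2\,\gamma\le\frac52$. If $\rho=0$, then $\eta_t=0$ for $t\ge1$, and the same inequality follows from (6) and Lemma 5.

Since $\sum_t\eta_t=\gamma^2/(1-\rho^2)\le1$, we obtain $A_N\le e(1+\frac52N)\rho^N$. By (5),
$$E_N\le\big(e(1+\tfrac52N)+2\big)\rho^N\le7(N+1)\rho^N.\qquad∎$$

## 6. Proof of Theorem 2

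Because $\mathsf Y$ and $\mathsf U$ are finite, a policy is a countable decision tree. Splitting a tree at its root gives Bellman's equation:
$$V(b)=\min_uV^u(b),\qquad V^u(b)=b(c(\cdot,u))+\beta\sum_y(bT_u)(q_y)\,V\big((bT_u)^y\big).$$
Any minimizing selector $\phi$ is optimal. Only countably many beliefs are reachable from a given one, so no measurable selection is needed.

We repeatedly use $|b(f)-b'(f)|\le\frac12\operatorname{osc}(f)\|b-b'\|$, where $\operatorname{osc}f=\sup f-\inf f$.

### Part (a)

This is the window-MDP argument of [2, 7], applied to our estimator. Let $w\oplus(u,y)$ be the window obtained from $w$ by shifting in $(u,y)$. Let $\hat V$ solve the finite Bellman equation
$$\hat V(w)=\min_u\ \hat b(w)(f_{w,u}),\qquad f_{w,u}(x)=c(x,u)+\beta\sum_y(T_uq_y)(x)\,\hat V(w\oplus(u,y)),$$
and let $\psi(w)$ be a minimizer. Both $\hat V$ and $f_{w,u}$ take values in $[0,1/(1-\beta)]$.

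Under any policy and for $t\ge N$, we have $\mathbb E[c_t+\beta\hat V(W_{t+1})]=\mathbb E\,b_t(f_{W_t,U_t})$. Theorem 1 gives
$$\mathbb E\big[c_t+\beta\hat V(W_{t+1})-\hat V(W_t)\big]\ge-\frac{\varepsilon_N}{2(1-\beta)}.$$
If $U_t=\psi(W_t)$, the left side is also at most $\varepsilon_N/(2(1-\beta))$.

Multiply by $\beta^{t-t_0}$ and sum over $t\ge t_0$. The expected cost of $\psi$ is at most $\mathbb E\hat V(W_{t_0})+\varepsilon_N/(2(1-\beta)^2)$. The expected cost of the optimal continuation is at least $\mathbb E\hat V(W_{t_0})-\varepsilon_N/(2(1-\beta)^2)$. Subtracting proves (a). ∎

### A bound uniform in the discount factor

Put $\Delta(b,u)=V^u(b)-V(b)\ge0$.

**Lemma 8.** If $\theta<1$, then for every $\beta\in(0,1)$ and all beliefs $b,b'$,
$$\operatorname{osc}V\le K,\qquad\Delta(b,\phi(b'))\le2K\|b-b'\|.$$

*Proof.* Consider the controller that starts from $\hat b_0=b'$, plays $U_t=\phi(\hat b_t)$, and updates $\hat b_{t+1}=(\hat b_tT_{U_t})^{Y_{t+1}}$. Let $J_{b'}(b)$ be its discounted cost when $X_0\sim b$. Then $J_{b'}(b)$ is the integral of a fixed measurable function against $b$. Moreover $J_{b'}(b)\ge V(b)$, with equality if $b=b'$.

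Define
$$G=\sup_{b,b'}|J_{b'}(b)-V(b')|\le\frac1{1-\beta}.$$
Then $\operatorname{osc}V\le G$. We show that $G\le K$.

Let
$$f_t(x)=c(x,U_t)+\beta\sum_y(T_{U_t}q_y)(x)\,V\big((\hat b_tT_{U_t})^y\big).$$
This function has oscillation at most $1+G$, and $\hat b_t(f_t)=V(\hat b_t)$. The conditional mean of $c_t+\beta V(\hat b_{t+1})$ given the history is $b_t(f_t)$. By (9),
$$\big|\mathbb E_b[c_t+\beta V(\hat b_{t+1})-V(\hat b_t)]\big|\le(1+G)\,\theta^{t/2}/\sqrt\delta.$$

Take $n=\lceil\delta^{-1}\log(16/\delta^5)\rceil$ and $Z=\sum_{t<n}\beta^tc_t+\beta^nV(\hat b_n)$. Summing over $t\ge n$ with weights $\beta^t$ gives
$$|J_{b'}(b)-\mathbb E_bZ|\le(1+G)\,2\theta^{n/2}\delta^{-3/2}\le(1+G)\,\delta/2.$$

Also $\mathbb E_{b'}Z=V(b')$. The controller's first action is the same whether $X_0\sim b$ or $X_0\sim b'$. Hence the two laws of $X_1$, and so the two laws of $Y_{1:n}$, differ by at most $2\theta$ in norm. Since $\hat b_n$ is a fixed function of $Y_{1:n}$,
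$$|\mathbb E_bZ-\mathbb E_{b'}Z|\le n+\theta G.$$
Thus $G\le n+\theta G+(1+G)\delta/2$. Rearranging gives $G\le2n/\delta+1\le K$.

The function $x\mapsto J_{b'}(\text{unit mass at }x)$ lies within $K$ of a constant. So every $J_{b'}$ is $K$-Lipschitz for $\|\cdot\|$. Using $J_{b'}(b')\le J_b(b')$, we conclude that
$$\begin{aligned}\Delta(b,\phi(b'))&\le J_{b'}(b)-J_b(b)\\&\le[J_{b'}(b)-J_{b'}(b')]+[J_b(b')-J_b(b)]\le2K\|b-b'\|.\qquad∎\end{aligned}$$

### Parts (b) and (c)

Under every policy,
$$\mathbb E[c_t+\beta V(b_{t+1})-V(b_t)]=\mathbb E\,\Delta(b_t,U_t).\tag{10}$$
Take $\psi_\beta=\phi\circ\hat b$. When $U_t=\psi_\beta(W_t)$, Lemma 8 and Theorem 1 bound the right side by $2K\varepsilon_N$. Discounted summation proves (b).

For (c), fix a belief $b^\circ$ and choose $\beta_k\uparrow1$ such that $(1-\beta_k)V_{\beta_k}(b^\circ)$ converges to some $g^*$. By Lemma 8, $(1-\beta_k)V_{\beta_k}\to g^*$ uniformly. For each $N$ there are finitely many window rules, so along a further subsequence $\psi_{\beta_k}$ is a fixed rule $\psi$.

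Rewrite (10) as
$$\mathbb Ec_t=(1-\beta)\mathbb EV(b_{t+1})+\mathbb E[V(b_t)-V(b_{t+1})]+\mathbb E\Delta(b_t,U_t).$$
Sum over $n$ consecutive times and let $k\to\infty$. Every policy pays at least $ng^*-K$ in expectation. From time $N$ on, $\psi$ pays at most $n(g^*+2K\varepsilon_N)+K$. Since $\varepsilon_N\to0$, the optimal average cost is $g^*$, and (c) follows. ∎

The same argument improves the planning bounds of [7, 8] for observable models.

**Corollary 9.** Consider a finite POMDP with horizon $H$ and time-dependent kernels and costs in $[0,1]$. Suppose every channel is $\gamma$-observable, with $\gamma>0$. For $0<\epsilon<1$, there is an $\epsilon$-optimal policy with window length
$$N=\lceil2\gamma^{-2}\log(7H^3/\epsilon)\rceil.$$
It can be computed with one linear program per channel and $\operatorname{poly}(|\mathsf X|,|\mathsf Y|,|\mathsf U|,H)\,(|\mathsf Y||\mathsf U|)^N$ arithmetic operations.

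*Proof.* If $N\ge H-1$, use exact dynamic programming. Otherwise, note that Section 5 uses one kernel at a time, so it applies to time-dependent kernels with $\theta=1$.

Run backward induction on windows, using the full history and exact belief before time $N$, and the reseeded filter afterwards. The functions $f_{w,u}$ of part (a) now take values in $[0,H]$. Summing over $H$ steps bounds the loss by
$$H^2\cdot7(N+1)(1-\gamma^2)^{N/2}\le7H^3e^{-\gamma^2N/2}\le\epsilon.\qquad∎$$

## 7. Proof of Theorem 3

All three examples have actions $\{0,1\}$, which do not affect the transitions. Given $\zeta:\mathsf X\to[-1,1]$, set $c(\cdot,0)=\zeta_+$ and $c(\cdot,1)=\zeta_-$. For a word $y\in\mathsf Y^{N+1}$ and $i\in\{0,1\}$, define
$$z_i(y)=\mathbb E\big[\zeta(X_N)\mathbf 1\{Y_{0:N}=y\}\ \big|\ X_0=i\big].$$

Take $t_0=N$ and use a constant action before $t_0$. The optimal policy is myopic, so every stage contributes a nonnegative expected loss. If $z_0(y)<0<z_1(y)$, the two priors require opposite actions at time $N$ on the same window. Hence every window rule satisfies
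$$\operatorname{Loss}_\beta(\psi)\ge\frac12\sum_{y:\ z_0(y)<0<z_1(y)}\min\{-z_0(y),\,z_1(y)\}.\tag{11}$$

In (a) and (b), states $0$ and $1$ emit symbols $\pm1$, with $Q(+1|1)=Q(-1|0)=(1+\gamma)/2$. Put $L=\log\frac{1+\gamma}{1-\gamma}$ and $P_i(y)=\prod_{t=0}^NQ(y_t|i)$.

**(a)** Add an absorbing state $\dagger$ that emits its own symbol. States $0$ and $1$ stay fixed with probability $\theta$ and otherwise move to $\dagger$. The transition bound in (1) holds. The observability bound holds because
$$\|gQ\|=|g_\dagger|+\max\{|g_0+g_1|,\ \gamma|g_0-g_1|\}\ge\gamma\|g\|.$$

Take $\zeta(0)=-1$, $\zeta(1)=1$ and $\zeta(\dagger)=0$. On words in $\{\pm1\}^{N+1}$ we have $z_0=-\theta^NP_0$ and $z_1=\theta^NP_1$. At least $2^{N+1}/(N+2)$ of these words satisfy $|\sum_ty_t|\le1$. Each of them has
$$\min\{P_0,P_1\}\ge e^{-L/2}\big(\tfrac12\sqrt{1-\gamma^2}\big)^{N+1}.$$
So (11) gives
$$\operatorname{Loss}_\beta(\psi)\ge\frac{e^{-L/2}}{2(N+2)}\,\theta^N(1-\gamma^2)^{(N+1)/2},$$
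which proves (a).

**(b)** Use only the states $0$ and $1$. State $0$ is absorbing, and state $1$ moves to $0$ with probability $\delta$. Then (1) holds.

Put $\omega=\theta e^L=e^{L(1-a)}>1$ and $d=\min\{\frac12,\frac{\omega-1}4\}$. Take $\zeta(0)=-d$ and $\zeta(1)=1$. Define
$$\Lambda_t=\prod_{j\le t}\theta e^{Ly_j}=\exp\Big(L\sum_{j\le t}(y_j-a)\Big).$$
Then $P_0=(\rho/2)^{N+1}\Lambda_N^{-1/2}$. Summing over the last time spent in state $1$ gives
$$z_0=-dP_0,\qquad z_1=\frac{P_0}\theta\Big(\Lambda_N-d\,\delta\sum_{t<N}\Lambda_t\Big).$$

Let $N$ be large, and put $m=\lceil\sqrt N\rceil$, $n=N+1-m$ and $k=\lceil(1+a)n/2\rceil$. A word of length $n$ with $k$ plus signs has $\sum_j(y_j-a)\in[0,2)$. Rotate it so that it ends at a position where the partial sum of $y_j-a$ was maximal. All suffix sums of the rotated word are then nonnegative. Hence at least $\binom nk/n$ words with $k$ plus signs have this property.

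Append $m$ plus signs to each such word. The resulting words satisfy
$$1\le\Lambda_N\le e^{L(m+2)},\qquad\sum_{t<N}\Lambda_t\le\Lambda_N\Big(n\omega^{-m}+\frac1{\omega-1}\Big).$$
For large $N$ it follows that $z_1\ge P_0/2\ge dP_0$. By (11),
$$\operatorname{Loss}_\beta(\psi)\ge\frac d{2n}\binom nk(\rho/2)^{N+1}e^{-L(m+2)/2}.$$
By Stirling's formula, the $N$th root of the right side tends to $\rho e^{-I}$, where
$$I=\tfrac{1+a}2\log(1+a)+\tfrac{1-a}2\log(1-a).$$
Concavity of the logarithm gives $I\le\log(1+a^2)$, which proves (b).

**(c)** We may assume $\theta<1$. Take $\mathsf X=\{0,1,2\}$. From state $x$, move to $0$ with probability $\delta$ and to $\min\{x+1,2\}$ with probability $\theta$. State $2$ emits $\mathtt a$ and state $1$ emits $\mathtt b$. State $0$ emits $\mathtt a$ with probability $\theta$ and $\mathtt b$ with probability $\delta$. Take $\zeta=(-\theta,\delta,\delta)$.

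After a given observation word, let $v$ and $w$ be the unnormalized masses of $\{0\}$ and $\{1,2\}$. Then $z=\delta w-\theta v$. One more step changes these masses as follows:
$$\mathtt a:\ (v,w)\mapsto\big(\theta\delta(v+w),\ \theta w\big),\qquad\mathtt b:\ (v,w)\mapsto\big(\delta^2(v+w),\ \theta v\big).$$
Thus $\mathtt a$ multiplies $z$ by $\theta\delta$, and $\mathtt b$ multiplies it by $-\theta\delta$.

After the first observation $y_0=\mathtt b$, we have $z_0=-\theta\delta$ and $z_1=\delta$. For $N\ge1$, exactly $2^{N-1}$ continuations contain an even number of further $\mathtt b$'s, and these preserve both signs. By (11),
$$\operatorname{Loss}_\beta(\psi)\ge\tfrac14\,\theta\delta\,(2\theta\delta)^N.\qquad∎$$
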